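\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HF}{\mathbf{H}}
\newcommand{\ol}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Distinguishing $\kk$-configurations by interpolation]
{Distinguishing \texorpdfstring{$\kk$}{k}-configurations by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\XX\subseteq\PP^2$ be a $\kk$-configuration of type
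$(d_1,\ldots,d_s)\neq(1)$. Galetto, Shin, and Van Tuyl proved that the
number of lines through $d_s$ points of $\XX$ equals
$\Delta\HF_{m\XX}(md_s-1)$, provided that $m\geq 2$ if $d_s>s$, and
$m\geq s+1$ if $d_s=s$. We give a short proof of their theorem that uses
only Lagrange interpolation and linear algebra with binary forms. The
proof lowers the bound $s+1$ to $3$. For $m\geq 3$, it applies to every
finite set of points in $\PP^2$.
\end{abstract}

\maketitle

\section{Introduction}

In their work on the Hilbert functions of reduced algebras, Roberts and
Roitman \cite{RR} made use of the following sets of points.

\begin{defn}\label{kdefn}
Let $1\leq d_1<\cdots<d_s$ be integers. A set $\XX\subseteq\PP^2$ is a
\emph{$\kk$-configuration of type $(d_1,\ldots,d_s)$} if we can write
$\XX=\XX_1\cup\cdots\cup\XX_s$ and find distinct lines
$\LL_1,\ldots,\LL_s$ such that
\begin{enumerate}
\item $\XX_i$ consists of $d_i$ points of $\LL_i$, and
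\item $\XX_i\cap\LL_j=\varnothing$ whenever $i<j$.
\end{enumerate}
\end{defn}

The type determines the Hilbert function of $\XX$ \cite{RR}, and even its
graded Betti numbers \cite{GHS}. It does not determine how many lines pass
through $d_s$ points of $\XX$. Galetto, Shin, and Van Tuyl discovered that
this number can be read from the first difference $\Delta\HF_{m\XX}$ of the
Hilbert function of the fat point scheme $m\XX$.

\begin{thm}[{\cite[Theorem 1.2]{GSV}}]\label{GSVthm}
Let $\XX\subseteq\PP^2$ be a $\kk$-configuration of type
$(d_1,\ldots,d_s)\neq(1)$. Put $m_0=2$ if $d_s>s$, and $m_0=s+1$ if
$d_s=s$. For every $m\geq m_0$, the number of lines that contain exactly
$d_s$ points of $\XX$ is $\Delta\HF_{m\XX}(md_s-1)$.
\end{thm}

The proof in \cite{GSV}, which is the only one we know, applies the bounds
of Cooper, Harbourne, and Teitler \cite{CHT} to carefully chosen sequences
of lines. It relabels the configuration, classifies the configurations
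with $d_s=s$ into three kinds, and gives a separate argument for each kind.
The last of these also needs a lemma of Catalisano, Trung, and Valla
\cite{CTV}. Our goal is to prove Theorem \ref{GSVthm} without any of these
steps. The argument gives a stronger statement.

\begin{thm}\label{mainthm}
Let $\XX\subseteq\PP^2$ be a nonempty finite set, and let $d\geq 2$ satisfy
$\HF_\XX(d-1)=|\XX|$. Let $r$ be the number of lines that contain exactly
$d$ points of $\XX$. Then
\[
\Delta\HF_{m\XX}(md-1)=r\qquad\text{for all $m\geq 3$.}
\]
If $\XX$ is a $\kk$-configuration of type $(d_1,\ldots,d_s)$ with
$d=d_s>s$, then this equality also holds for $m=2$.
\end{thm}

\noindent
Theorem \ref{GSVthm} follows at once. Indeed, a $\kk$-configuration of type
other than $(1)$ satisfies the hypothesis with $d=d_s\geq 2$ (see Lemma
\ref{ksep}), and if $d_s=s$, then $s+1\geq 3$. It was suggested in
\cite[Remark 4.8]{GSV} that the bound $s+1$ might be lowered. Example
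\ref{sharp} shows that $3$ is the best bound that works for all $s$.

The idea is to restrict the forms of degree $md-1$ in $I_{m\XX}$ to a line
that misses $\XX$. The number $\Delta\HF_{m\XX}(md-1)$ is the codimension
of the resulting space of binary forms. Each of the $r$ lines contributes a
common linear factor to this space. We show that every multiple of the
product of these $r$ factors occurs, by multiplying together forms obtained
from Lagrange interpolation on $\XX$.

The tools are classical. Common factors of restricted ideals were used to
extract geometry from Hilbert functions by Davis \cite{D} and by Bigatti,
Geramita, and Migliore \cite{BGM}. Separators go back to Orecchia \cite{O}
and to Geramita, Kreuzer, and Robbiano \cite{GKR}. Our Lemma \ref{key} is
an elementary relative of a theorem of Davis and Geramita \cite{DG}, by
which lines through $d$ points are the only obstruction for $(I_\XX)_d$ to
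embed the blow-up of $\PP^2$ at $\XX$. None of these results is assumed in
our proof.

The paper is organized as follows. Section 2 sets up separators and the
restriction to a line. We prove Theorem \ref{mainthm} for $m\geq 3$ in
Section 3, and for $m=2$ in Section 4. Section 5, which is not needed for
the proof, discusses sharpness and an extension to $\PP^n$.

\section{Background results}

Let $R=\kk[x_0,x_1,x_2]$, where $\kk$ is an algebraically closed field of
any characteristic. For a finite set $\XX\subseteq\PP^2$ and $m\geq1$, we
write
\[
I_{m\XX}=\bigcap_{P\in\XX}I_P^m,\qquad
\HF_{m\XX}(t)=\dim_\kk(R/I_{m\XX})_t,
\]
and $\Delta\HF_{m\XX}(t)=\HF_{m\XX}(t)-\HF_{m\XX}(t-1)$. The linear form of
a line $\LL$ is denoted by $L$. The product of two vector spaces of forms
means the span of the products of their elements. We fix coordinates for
each point, so that forms can be evaluated at it.

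\subsection{Separators}
The condition $\HF_\XX(d-1)=|\XX|$ says that every $P\in\XX$ has a
\emph{separator} of degree $d-1$, that is, a form $F_P\in R_{d-1}$ that
vanishes on $\XX\setminus\{P\}$ and has $F_P(P)=1$. We then have the
Lagrange interpolation formula
\begin{equation}\label{lagrange}
F-\sum_{Q\in\XX}F(Q)F_Q\in I_\XX\qquad\text{for all $F\in R_{d-1}$.}
\end{equation}

\begin{lem}\label{ksep}
Let $\XX$ be a $\kk$-configuration of type $(d_1,\ldots,d_s)$, and set
$d=d_s$. Every $P\in\XX_i$ has a separator $F_P$ of degree $d-1$ that is
divisible by $L_{i+1}\cdots L_s$. In particular, $\HF_\XX(d-1)=|\XX|$.
\end{lem}

\begin{proof}
We use induction on $i$. Since $d_i-1\leq d-1-(s-i)$, some product of
$d-1-(s-i)$ linear forms vanishes on $\XX_i\setminus\{P\}$ but not at $P$.
Multiply it by $L_{i+1}\cdots L_s$, which is nonzero at $P$, and rescale.
This gives $E\in R_{d-1}$ that vanishes on
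$(\XX_i\cup\cdots\cup\XX_s)\setminus\{P\}$ and has $E(P)=1$. Now take
$F_P=E-\sum E(Q)F_Q$, where $Q$ runs over $\XX_1\cup\cdots\cup\XX_{i-1}$.
\end{proof}

From now on $\XX$, $d$, and $r$ are as in Theorem \ref{mainthm}, and we fix
separators $F_P$ of degree $d-1$. A line that contains exactly $d$ points
of $\XX$ is called a \emph{$d$-line}. Let $C$ be the product of the linear
forms of the $r$ such lines.

\begin{lem}\label{lines}
With this notation, the following hold.
\begin{enumerate}
\item[$(i)$] No line contains more than $d$ points of $\XX$. If $\LL$ is a
$d$-line and $Q\in\LL\cap\XX$, then $F_Q$ has no zero on $\LL\setminus\XX$.
\item[$(ii)$] The form $C$ divides every element of $(I_{m\XX})_{md-1}$.
Moreover, $r\leq 2d-1$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Let $\LL$ be any line through $Q\in\XX$. As $F_Q(Q)\neq0$, the form
$F_Q$ has at most $d-1$ zeros on $\LL$, and these include the other points
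of $\LL\cap\XX$.

$(ii)$ An element of $(I_{m\XX})_{md-1}$ has at least $md$ zeros on each
$d$-line, counted with multiplicity, so it vanishes on that line. If $r>0$,
take points $P\neq Q$ of $\XX$ on a $d$-line $\LL$. Then $LF_PF_Q$ is a
nonzero element of $(I_{2\XX})_{2d-1}$, so $r=\deg C\leq 2d-1$.
\end{proof}

\subsection{Restriction to a line}
Let $\HH$ be any line disjoint from $\XX$. Then $S=R/(H)$ is a polynomial
ring in two variables, and we use a bar to denote images in $S$. Since $H$
is a nonzerodivisor on $R/I_{m\XX}$, we have
\begin{equation}\label{diff}
\Delta\HF_{m\XX}(t)=\dim_\kk S_t-\dim_\kk\ol{(I_{m\XX})_t}.
\end{equation}
Because $\HF_\XX(t)=|\XX|$ for $t\geq d-1$, the case $m=1$ gives
\begin{equation}\label{onto}
\ol{(I_\XX)_t}=S_t\qquad\text{for all $t\geq d$.}
\end{equation}

Set $K_m=\ol{(I_{m\XX})_{md-1}}$, so that
$\Delta\HF_{m\XX}(md-1)=md-\dim_\kk K_m$. For $m\geq2$, Lemma \ref{lines}
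shows that $K_m$ lies in $\ol{C}S_{md-1-r}$. This space has dimension
$md-r$, since $\HH$ is not a $d$-line and so $\ol C\neq0$. Thus, to obtain
$\Delta\HF_{m\XX}(md-1)=r$, it is enough to prove that
\begin{equation}\label{goal}
\dim_\kk K_m\geq md-r.
\end{equation}

We will need one standard fact about binary forms.

\begin{lem}\label{binary}
Let $W\subseteq S_d$ be a nonzero subspace whose elements have greatest
common divisor $g$. If $t\geq d$, then $WS_t$ consists of all the multiples
of $g$ of degree $d+t$.
\end{lem}

\begin{proof}
Put $e=d-\deg g$. The space $g^{-1}W\subseteq S_e$ has no common zero, and
$\kk$ is infinite, so it contains two nonzero coprime forms $a$ and $b$.
The map $S_t\oplus S_t\to S_{e+t}$ given by $(u,v)\mapsto ua+vb$ has kernel
$\{(bw,-aw)\mid w\in S_{t-e}\}$. Its rank is therefore
$2(t+1)-(t-e+1)=e+t+1$, and it is surjective.
\end{proof}

\section{The case \texorpdfstring{$m\geq 3$}{m at least 3}}

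For each $P\in\XX$, consider the two spaces
\[
U_P=(I_\XX\cap I_P^2)_d\qquad\text{and}\qquad
V_P=(I_{\XX\setminus\{P\}})_{d-1}.
\]
Then $V_PU_P\subseteq(I_{2\XX})_{2d-1}$. Multiplying by $m-2$ copies of
$(I_\XX)_d$ and using \eqref{onto}, we get
\begin{equation}\label{product}
\ol{V_P}\,\ol{U_P}\,S_{(m-2)d}\subseteq K_m\qquad\text{for all $m\geq2$.}
\end{equation}
Each $V_P$ contains $F_P$ and $(I_\XX)_{d-1}$, so
$\sum_{P\in\XX}V_P=R_{d-1}$ by \eqref{lagrange}. The next lemma controls
the common zeros of $U_P$.

\begin{lem}\label{key}
Let $P\in\XX$ and $T\in\PP^2\setminus\XX$, and let $\LL$ be the line
through $P$ and $T$.
\begin{enumerate}
\item[$(i)$] If $\LL$ is not a $d$-line, then $B(T)\neq0$ for some
$B\in U_P$.
\item[$(ii)$] If $\LL$ is a $d$-line, then $LF\in U_P$ for some form $F$
with $F(T)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Observe that $MF_Q\in U_P$ whenever $Q\in\XX\setminus\{P\}$ and $M$ is a
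linear form that vanishes at $P$ and $Q$.

$(i)$ By Lemma \ref{lines} $(i)$, we have $|\LL\cap\XX|\leq d-1$. So some
product $F$ of $d-1$ linear forms vanishes on $\LL\cap\XX$ but not at $T$.
By \eqref{lagrange},
\[
F=F_0+\sum_{Q\in\XX\setminus\LL}F(Q)F_Q\qquad
\text{with $F_0\in(I_\XX)_{d-1}$,}
\]
and one of the summands is nonzero at $T$. If $F_Q(T)\neq0$ for some
$Q\in\XX\setminus\LL$, take $B=MF_Q$, where $M$ defines the line through
$P$ and $Q$. This line meets $\LL$ only at $P$, so $M(T)\neq0$. If
$F_0(T)\neq0$, take $B=MF_0$, where $M$ is any linear form that vanishes at
$P$ but not at $T$.

$(ii)$ Choose $Q\neq P$ in $\LL\cap\XX$. Then $LF_Q\in U_P$, and
$F_Q(T)\neq0$ by Lemma \ref{lines} $(i)$.
\end{proof}

\begin{thm}\label{mgeq3}
If $m\geq3$, then $\Delta\HF_{m\XX}(md-1)=r$.
\end{thm}

\begin{proof}
Fix $P\in\XX$, and apply Lemma \ref{key} to each point $T\in\HH$. Either
some element of $\ol{U_P}$ is nonzero at $T$, or $\ol C$ vanishes at $T$
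and some element of $\ol{U_P}$ has a simple zero there. Hence
$\ol{U_P}\neq0$, and the greatest common divisor of $\ol{U_P}$ divides
$\ol C$. Since $(m-2)d\geq d$, Lemma \ref{binary} gives
\[
\ol{U_P}\,S_{(m-2)d}\supseteq\ol C\,S_{(m-1)d-r}.
\]
Here $(m-1)d-r>0$, because $r\leq2d-1$. Multiply by $\ol{V_P}$ and sum over
all $P\in\XX$. By \eqref{product}, we obtain
\[
K_m\supseteq\Big(\sum_{P\in\XX}\ol{V_P}\Big)\,\ol C\,S_{(m-1)d-r}
=S_{d-1}\,\ol C\,S_{(m-1)d-r}=\ol C\,S_{md-1-r}.
\]
This proves \eqref{goal}.
\end{proof}

\section{The case \texorpdfstring{$m=2$}{m=2}}

We now finish the proof of Theorem \ref{mainthm}, and with it the proof of
Theorem \ref{GSVthm}.

\begin{thm}\label{m=2}
If $\XX$ is a $\kk$-configuration of type $(d_1,\ldots,d_s)$ with
$d=d_s>s$, then $\Delta\HF_{2\XX}(2d-1)=r$.
\end{thm}

\begin{proof}
For each $i$, pick a point $P_i\in\XX_i$, and let $F_{P_i}$ be its
separator from Lemma \ref{ksep}. This form has only finitely many zeros on
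$\LL_i$. Choose the line $\HH$ so that it avoids $\XX$ and all these zeros,
and let $T_i$ be the point $\HH\cap\LL_i$. Then $F_{P_i}(T_i)\neq0$, while
$F_{P_i}(T_j)=0$ for $j>i$. Let $\varepsilon\colon K_2\to\kk^s$ be
evaluation at $T_1,\ldots,T_s$. We bound its kernel and its image from
below.

We have $L_1\cdots L_s\in I_\XX$, and $2d-1-s\geq d$ because $d>s$. By
\eqref{onto}, the space $K_2$ contains $\ol{L_1\cdots L_s}\,S_{2d-1-s}$.
This subspace has dimension $2d-s$ and lies in the kernel of $\varepsilon$.

At least $s-r$ of the lines $\LL_i$ are not $d$-lines. For each such $i$,
Lemma \ref{key} $(i)$ provides $B_i\in U_{P_i}$ with $B_i(T_i)\neq0$. Then
$\ol{F_{P_i}B_i}\in K_2$, and the last nonzero entry of
$\varepsilon(\ol{F_{P_i}B_i})$ is in position $i$. These vectors are
linearly independent, so $\varepsilon$ has rank at least $s-r$.

Therefore $\dim_\kk K_2\geq(2d-s)+(s-r)=2d-r$, which is \eqref{goal}.
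\end{proof}

\section{Concluding Remarks}

By \eqref{onto}, the image of $I_\XX^m$ in $S$ contains $S_{md}$. So
\eqref{diff} gives
\begin{equation}\label{reg}
\Delta\HF_{m\XX}(t)=0\qquad\text{for all $t\geq md$.}
\end{equation}
This is a known consequence of the bound of Geramita, Gimigliano, and
Pitteloud \cite{GGP} and of Chandler \cite{Ch} for the regularity of
powers. A $\kk$-configuration has at least one $d_s$-line, namely $\LL_s$,
so we obtain the following statement. It was proved for $m\geq s+1$ in
\cite[Corollary 5.1 and Theorem 5.2]{GSV}.

\begin{cor}
Let $\XX$ be a $\kk$-configuration of type $(d_1,\ldots,d_s)\neq(1)$, and
let $m\geq3$. The last nonzero value of $\Delta\HF_{m\XX}$ occurs in degree
$md_s-1$, and it is the number of lines through $d_s$ points of $\XX$.
\end{cor}

The next example, from \cite[Section 4]{GSV}, shows that $m=2$ does not
suffice in general.

\begin{exmp}\label{sharp}
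Let $\XX$ consist of three collinear points and three further general
points. This is a $\kk$-configuration of type $(1,2,3)$ with $r=1$. By
\eqref{reg}, we have $\HF_{2\XX}(5)=\deg(2\XX)=18$, whereas
$\HF_{2\XX}(4)\leq\dim_\kk R_4=15$. Thus $\Delta\HF_{2\XX}(5)\geq3>r$.
\end{exmp}

Finally, \cite[Remark 5.5]{GSV} asks whether Theorem \ref{GSVthm} has an
analogue in $\PP^n$. Our argument gives one, although without an explicit
bound on $m$.

\begin{thm}
Let $\XX\subseteq\PP^n$ be a nonempty finite set, where $n\geq2$, and let
$d\geq2$ satisfy $\HF_\XX(d-1)=|\XX|$. For all $m\gg0$, the number $r$ of
$d$-lines equals $\Delta\HF_{m\XX}(md-1)$.
\end{thm}

\begin{proof}
Let $R=\kk[x_0,\ldots,x_n]$. Take for $\HH$ a hyperplane that avoids $\XX$
and the points where two $d$-lines meet, and define $S$, $K_m$, $U_P$, and
$V_P$ as before. Then \eqref{lagrange}, \eqref{diff}, \eqref{onto},
\eqref{product}, and Lemma \ref{lines} $(i)$ hold unchanged. The $d$-lines
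meet $\HH$ in a set $\YY$ of $r$ points, with ideal $J\subseteq S$. The
forms in $(I_{m\XX})_{md-1}$ vanish on the $d$-lines, so
$K_m\subseteq J_{md-1}$.

The proof of Lemma \ref{key} also carries over. In $(i)$, for $Q\notin\LL$,
we let $M$ define a hyperplane through $P$ and $Q$ that misses $T$. In
$(ii)$, we may let $L$ be any linear form that vanishes on $\LL$, and for
$T\in\HH$ the images of these forms generate the ideal of $T$ in $S$. It
follows that $\ol{U_P}$ defines a subscheme of the reduced scheme $\YY$.
Hence $\ol{U_P}\,S_{(m-2)d}\supseteq J_{(m-1)d}$ for $m\gg0$. Summing
\eqref{product} over $P\in\XX$ gives
$K_m\supseteq S_{d-1}J_{(m-1)d}=J_{md-1}$ for $m\gg0$. Thus
$K_m=J_{md-1}$, which has codimension $r$ in $S_{md-1}$ for $m\gg0$.
\end{proof}

\end{document}
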